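\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\z{\mathfrak{z}}
\def\so{\mathfrak{so}}
\def\gl{\mathfrak{gl}}
\def\su{\mathfrak{su}}
\def\un{\mathfrak{u}}
\def\sp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\R{\mathcal{R}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\J{\mathcal{J}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Curvature tensors of all orders for holonomy algebras\\ of Lorentzian manifolds and their realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g\subset\so_{1,n+1}$ be a weakly-irreducible, not irreducible holonomy algebra with orthogonal part $\h\subset\so_n$. A.\,S.~Galaev described the space $\R(\g)$ of curvature tensors of type $\g$. We extend this description to covariant derivatives of every order and determine which of these data come from metrics. Every element of $\R(\g)$ is the curvature tensor at a point of an analytic metric with holonomy algebra exactly $\g$. For each $k\geq1$, the same holds for all $\g$-valued jets $(R,\nabla R,\dots,\nabla^kR)$ satisfying the Bianchi and Ricci identities if and only if $\h$ has no irreducible factor $\sp_m\oplus\sp_1$, $m\geq2$. Each such factor forces an additional bilinear identity between $R$ and $\nabla R$. Where the $\sp_1$-components of $R$ are non-zero, these identities and their derivatives are the only obstructions.
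\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53C50, 58A15

\section*{Introduction}

The holonomy algebra of a locally indecomposable Lorentzian manifold of dimension $n+2$ is either $\so_{1,n+1}$ or a weakly-irreducible subalgebra $\g$ preserving an isotropic line. L.~B\'erard Bergery and A.~Ikemakhen \cite{BI} showed that such subalgebras come in four types, each built from a subalgebra $\h\subset\so_n$, the orthogonal part.

A.\,S.~Galaev \cite{G1} expressed the space $\R(\g)$ of curvature tensors through $\R(\h)$ and a space $\P(\h)$ of weak curvature tensors. He deduced that for $n\leq9$ the algebra $\g$ is a Berger algebra exactly when $\h$ is a Riemannian holonomy algebra. T.~Leistner \cite{L} proved this for all $n$. Galaev then constructed a metric for each Berger algebra \cite{G2} and computed the spaces $\P(\h)$ \cite{G3}. The space of first covariant derivatives of curvature tensors was considered in \cite{AG}.

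Thus it is known which algebras occur, and in which linear space the curvature tensor lies. In this paper we ask which curvature tensors, and which sequences $(R,\nabla R,\dots,\nabla^kR)$, are attained by metrics with a given holonomy algebra.

Theorem 3 describes, for all four types and all $k$, the space $\R^k(\g)$ of curvature tensors of order $k$. The case $k=0$ is the description given in \cite{G1}.

Part (I) of theorem 4 states that {\it every $R\in\R(\g)$ is the curvature tensor at a point of an analytic metric whose holonomy algebra equals the given Berger algebra $\g$.} This contains the existence theorem of \cite{G2}.

One might expect the same in every order, that is, that the Bianchi and Ricci identities are the only restrictions on a finite $\g$-valued jet of the curvature. Part (II) of theorem 4 states that {\it for each $k\geq1$ this is true if and only if $\h$ has no irreducible factor $\sp_m\oplus\sp_1$, $m\geq2$.}

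Theorem 5 explains the exception. The $\sp_1$-component of the curvature determines a vector field $Z$, and the flow of $Z$ acts by homotheties on the quaternionic K\"ahler metrics carried by the isotropic hypersurfaces. This gives a bilinear identity between $R$ and $\nabla R$. We prove that {\it where $Z\neq0$, this identity and its derivatives are the only further restrictions.} For an analytic metric with holonomy algebra $\g$ we have $Z\neq0$ on a dense open set. At zeros of $Z$ more restrictions appear (section 4), and we do not describe the attainable jets of positive order there.

{\bf Remark.} Our method is Cartan--K\"ahler theory. It was applied to Riemannian holonomy by R.~Bryant \cite{B1,B2}, who also used it for metrics with parallel spinors in several signatures, including $(10,1)$ \cite{B3}. Descriptions of Lorentzian metrics by one-parameter families of Riemannian ones, like the description in section 3.1, can be found in \cite{Bo,LL,AGK}. The families for $\su_m$, $\sp_m$, $G_2$ and $\spin_7$ are characterized by flow equations in \cite{LL}. Here we solve the corresponding equations with prescribed jets, for all orthogonal parts and all types.

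\section{Preliminaries}

Let $(V,\eta)$ be a Minkowski space, $V=\Real p\oplus E\oplus\Real q$. Here $p,q$ are isotropic and orthogonal to $E$, $\eta(p,q)=1$, $\dim E=n$, and $\la\cdot,\cdot\ra=\eta|_E$ is positive definite. Points of $V$ are written $y=vp+x+uq$. The stabilizer $\so(V)_{\Real p}$ of $\Real p$ consists of the triples $(b,B,s)\in\Real\oplus\so(E)\oplus E$, acting by
$$p\mapsto bp,\qquad X\mapsto BX-\la s,X\ra p\quad(X\in E),\qquad q\mapsto s-bq.$$
The orthogonal part $\h$ of a subalgebra $\g$ is its image under $\pr_\h:(b,B,s)\mapsto B$. We identify $\so(E)$ with $\Lambda^2E^*$. The symbol $O(l)$ denotes a function or form whose coefficients vanish at the origin to order at least $l$. The degree of a polynomial form always means the degree of its coefficients.

{\bf Definition 1.} {\it Let $W$ be $V$ or $E$, and let $\f\subset\so(W)$ and $\h\subset\so(E)$ be subalgebras. The space $\R(\f)$ consists of the $R\in\Lambda^2W^*\otimes\f$ for which the cyclic sum of $R(X,Y)X'$ vanishes. The space $\P(\h)$ consists of the $P\in E^*\otimes\h$ for which the cyclic sum of $\la P(X)Y,X'\ra$ vanishes.

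Denote by $\R^k(\f)$ the space of homogeneous polynomial maps $W\to\R(\f)$ of degree $k$ that are closed as $\f$-valued 2-forms. Denote by $\P^k(\h)$ the space of homogeneous polynomial maps $a:E\to\h$ of degree $k$ such that the 2-form $\la a\,dx\wedge dx\ra$ is closed, i.e. $da$ takes values in $\P(\h)$.}

Thus $\R^0(\f)=\R(\f)$ and $\P^1(\h)=\P(\h)$. A weakly-irreducible subalgebra $\g\subset\so(V)_{\Real p}$ is a {\it Berger algebra} if it is spanned by the values of the elements of $\R(\g)$.

{\bf Theorem 1} (\cite{BI,G1,L}). {\it Every weakly-irreducible subalgebra $\g\subset\so(V)_{\Real p}$ has one of the forms in the following table, where $B\in\h$.}
\begin{center}
\begin{tabular}{|c|l|c|c|}\hline
type & elements of $\g$ & $\h^\circ$ & $V_\g$\\ \hline
1 & $(b,B,s)$, \ $b\in\Real$, $s\in E$ & $\h$ & $\Real p\oplus E$\\
2 & $(0,B,s)$, \ $s\in E$ & $\h$ & $E$\\
3 & $(\varphi(B),B,s)$, \ $s\in E$ & $\ker\varphi$ & $E$\\
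4 & $(0,B,s+\psi(B))$, \ $s\in E'$ & $\ker\psi$ & $E'$\\ \hline
\end{tabular}
\end{center}
{\it Here $\varphi:\h\to\Real$ and $\psi:\h\to E''$ are surjective linear maps vanishing on $[\h,\h]$. For type 4, $E=E'\oplus E''$ is an orthogonal decomposition and $\h\subset\so(E')$. The algebra $\g$ is a Berger algebra if and only if $\h$ is a Riemannian holonomy algebra.}

The last two columns define our notation $\h^\circ$ and $V_\g$.

If $\g$ is a Berger algebra, then $E=E_0\oplus E_1\oplus\dots\oplus E_r$ and $\h=\h_1\oplus\dots\oplus\h_r$, where the {\it factors} $\h_i\subset\so(E_i)$ are irreducible. Each factor is one of
$$\so_m\ (m\geq3),\quad \un_m\ (m\geq1),\quad \su_m,\ \ \sp_m,\ \ \sp_m\oplus\sp_1\ (m\geq2),\quad G_2,\quad\spin_7,$$
or is the holonomy algebra of an irreducible symmetric space that is not in this list. In the last case we call the factor {\it symmetric}. A factor $\sp_m\oplus\sp_1\subset\so_{4m}$, $m\geq 2$, is called {\it quaternionic}. Put $\K_i=\Real p\oplus\bigoplus_{j\neq i}E_j$.

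{\bf Proposition 1.} (I) (\cite{G1}) {\it For $R\in\R(\g)$ we have
$$\pr_\h R(p,\cdot)=0,\qquad \pr_\h R|_{E\times E}\in\R(\h^\circ),\qquad \pr_\h R(q,\cdot)|_E\in\P(\h).$$
Elements of $\R(\h)$ and $\P(\h)$ vanish on vectors annihilated by $\h$. If $\g$ is a Berger algebra, then $\pr_{\h_i}R(\K_i,\cdot)=0$, and $\h_i$ is spanned by the values of the elements of $\P(\h_i)$.}

(II) (\cite{A,G3}) {\it For a symmetric or quaternionic factor there is an invariant tensor $R_0\in\R(\h_i)$ with non-zero scalar curvature whose values span $\h_i$. In the symmetric case
$$\R(\h_i)=\Real R_0,\qquad \P(\h_i)=\{R_0(\xi,\cdot):\xi\in E_i\}.$$
In the quaternionic case}
$$\R(\h_i)=\Real R_0\oplus\R(\sp_m),\qquad \P(\h_i)=\{R_0(\xi,\cdot):\xi\in E_i\}\oplus\P(\sp_m).$$

{\bf Definition 2.} {\it A curvature $k$-jet is a sequence $\J=(R,\nabla R,\dots,\nabla^kR)$ of tensors on $V$ that arises from some Lorentzian metric, of arbitrary holonomy, by an isometry $T_oM\simeq V$. It is of type $\g$ if $\nabla^jR\in(V^*)^{\otimes j}\otimes\R(\g)$ for all $j\leq k$. It is realized with holonomy $\g$ (resp. with holonomy in $\g$) if the metric and the isometry can be chosen so that the holonomy algebra at $o$ equals $\g$ (resp. is contained in $\g$).}

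It is classical that curvature jets are exactly the sequences satisfying the Bianchi and Ricci identities and their derivatives, see \cite{KB}. The $0$-jets of type $\g$ are the elements of $\R(\g)$, and the $1$-jets are the elements of $\R(\g)\times\R^1(\g)$. A jet realized with holonomy in $\g$ is of type $\g$.

{\bf Lemma 1.} (I) {\it For $\rho\in\R^k(\f)$, the 1-forms $\alpha=\frac1{k+2}\rho(y,dy)$ and $\beta=\frac1{k+3}\alpha y$ satisfy $d\alpha=\rho$, $d\beta+\alpha\wedge dy=0$ and $\eta(\beta\wedge dy)=0$.}

(II) {\it If two curvature $k$-jets of type $\g$ agree in orders less than $k$, then the difference of their last terms is the $k$-th derivative of a unique $\rho\in\R^k(\g)$. We say that they differ by $\rho$.}

(III) {\it Let $\vartheta=dy+O(2)$ be a $V$-valued coframe, and let $\varpi$ be the Levi-Civita form of the metric $\eta(\vartheta,\vartheta)$. If $\vartheta$ is changed by $O(k+2)$, then $\varpi$ changes by $O(k+1)$. The terms of order less than $k$ of the curvature jet at $0$ are unchanged, and the $k$-jet changes by the differential of the term of degree $k+1$ of the change of $\varpi$.}

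Proof. For (I), apply the radial homotopy formula to the closed forms $\rho$ and $\alpha\wedge dy$, and use the pair symmetry of $\rho$. In (II), the difference is symmetric in the differentiation indices by the Ricci identity, and $\rho$ is closed by the second Bianchi identity. Part (III) follows from the structure equations $d\vartheta+\varpi\wedge\vartheta=0$ and $R=d\varpi+\varpi\wedge\varpi$, since $\varpi=O(1)$. $\Box$

We use Malgrange's form of the Cartan--K\"ahler theorem: a strongly prolongable jet of a solution extends to an analytic solution.

{\bf Theorem 2} (\cite{M}, Appendix). {\it Let $\mathcal E(z)=0$ be an analytic system of differential equations near the origin, of order at most $r_\alpha$ in the unknown $z_\alpha$. Let $z^0$ be analytic with $\mathcal E(z^0)=O(l_0)$, $l_0\geq1$. Suppose that whenever $l\geq l_0$, $z_\alpha=z^0_\alpha+O(l_0+r_\alpha)$ and $\mathcal E(z)=O(l)$, one can achieve $\mathcal E(z)=O(l+1)$ by adding to each $z_\alpha$ a homogeneous polynomial of degree $l+r_\alpha$. Then there is an analytic solution with $z_\alpha=z_\alpha^0+O(l_0+r_\alpha)$.}

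The theorem is usually stated with all $r_\alpha$ equal to one number $r$. The substitution $z_\alpha=\partial_1^{\,r-r_\alpha}w_\alpha$ reduces our statement to that one.

\section{Main results}

{\bf Theorem 3.} {\it Let $\g\subset\so(V)_{\Real p}$ be a weakly-irreducible subalgebra of any of the four types. For every $k\geq0$ we have}
$$\R^k(\g)\simeq\bigoplus_{j=0}^{k}\R^j(\h^\circ)\ \oplus\ \bigoplus_{j=1}^{k+1}\P^j(\h)\ \oplus\ \bigoplus_{j=2}^{k+2}S^jV_\g^*.$$

The isomorphism is given in section 3.1. The spaces $\R^j(\h^\circ)$ belong to Riemannian geometry, and the dimensions of the spaces $\P^j$ for all factors are listed in section 4.

{\bf Theorem 4.} {\it Let $\g\subset\so(V)_{\Real p}$ be a Berger algebra.}\\
(I) {\it Every $R\in\R(\g)$ is realized with holonomy $\g$ by an analytic metric.}\\
(II) {\it If $\h$ has no quaternionic factor, then every curvature jet of type $\g$, of any finite order, is realized with holonomy $\g$ by an analytic metric. If $\h$ has a quaternionic factor, then for every $k\geq1$ there is a curvature $k$-jet of type $\g$ that is not realized with holonomy in $\g$ by any smooth metric.}

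Let $\h_i=\sp_m\oplus\sp_1$ be a quaternionic factor, and put $\Phi_0=\pr_{\sp_1}R_0$. Up to a non-zero constant, the components of $\Phi_0$ are the three K\"ahler forms of $E_i$. By proposition 1, each $R\in\R(\g)$ determines $\lambda(R)\in\Real$ and $\xi(R)\in E_i$ such that
\begin{equation}\label{sp1}
\pr_{\sp_1}R=\lambda(R)\,\Phi_0+du\wedge\iota_{\xi(R)}\Phi_0 .
\end{equation}
Put $Z_i(R)=\lambda(R)q-\xi(R)$. This vector vanishes if and only if $\pr_{\sp_1}R=0$. For $T\in V^*\otimes\R(\g)$ define $N_T:E_i\to E_i$ by $N_TX=-\xi(T_X)$. Regarding curvature tensors as 4-linear forms, put for $X_1,\dots,X_4\in E_i$
\begin{align*}
Q_i(R,T)(X_1,\dots,X_4)={}&T_{Z_i(R)}(X_1,\dots,X_4)+\sum_{a=1}^4R(X_1,\dots,N_TX_a,\dots,X_4)\\
&-\frac{\tr N_T}{2m}\,R(X_1,\dots,X_4).
\end{align*}
The map $Q_i$ is bilinear. Differentiating the equation $Q_i(R,\nabla R)=0$ formally $j$ times gives
\begin{equation}\label{Q}
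\sum_{S\subset\{1,\dots,j\}}Q_i\big(\nabla^{|S|}_{Y_S}R,\ \nabla^{j-|S|}_{Y_{S^c}}\nabla R\big)=0\quad\text{for all }Y_1,\dots,Y_j\in V,
\end{equation}
where $Y_S$ is the subsequence with indices in $S$.

{\bf Theorem 5.} {\it Let $\g\subset\so(V)_{\Real p}$ be a Berger algebra, and let $\J=(R,\dots,\nabla^kR)$ be a curvature $k$-jet of type $\g$.}\\
(I) {\it If $\J$ is realized with holonomy in $\g$ by a smooth metric, then \eqref{Q} holds for every quaternionic factor and all $0\leq j\leq k-1$.}\\
(II) {\it Conversely, if these identities hold and $Z_i(R)\neq0$ for every quaternionic factor, then $\J$ is realized with holonomy $\g$ by an analytic metric.}

{\bf Corollary 1.} {\it Suppose that $\h$ has no quaternionic factor. The $k$-jets realized with holonomy $\g$ that extend a given curvature $(k-1)$-jet of type $\g$ form an affine space modelled on $\R^k(\g)$.}

So in this case theorem 3 gives the exact number of free parameters of the curvature in each order.

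\section{Proof of the results}

From now on $D$ is the exterior differential on $V$, $d$ is the differential with respect to $x$ only, and a dot denotes $\partial_u$. For $\f\subset\so(E)$ put
$$\A^k(\f)=\bigoplus_{j=0}^ku^{k-j}\R^j(\f),\qquad \B^k(\f)=\bigoplus_{j=1}^{k+1}u^{k+1-j}\P^j(\f).$$

\subsection{Proof of theorem 3}

By {\it screen data} we mean germs $(\theta,\omega,a,A)$, analytic in $(u,x)$, of the following kind. The objects $\theta,\omega,A$ are 1-forms in $dx$ with values in $E$, $\h^\circ$, $\Real$ respectively, and $a$ is an $\h$-valued function. We require $\theta=dx+O(2)$, $A=O(2)$ and
\begin{equation}\label{screen}
d\theta+\omega\wedge\theta=0,\qquad dA=\la(\dot\theta+a\theta)\wedge\theta\ra .
\end{equation}
These equations determine $\omega$ and $a$ from $\theta$ and $A$. For type 4 we take data on $E'$ and extend them by the constant coframe of $E''$. The {\it flat data} are $(dx,0,0,0)$.

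Let $H_0=O(2)$ be a polynomial on $V_\g\oplus\Real q$. Put $H=H_0$ for types 1 and 2, $H=H_0+v\varphi(a)$ for type 3, and $H=H_0-\la\psi(a),x\ra$ for type 4. Consider the coframe $\vartheta=(Dv+A+H\,du)p+\theta+du\,q$, that is, the metric
\begin{equation}\label{metric}
g=2\,du\,(Dv+A+H\,du)+\la\theta,\theta\ra .
\end{equation}
(We keep the usual notation $du$ for $Du$.) Its Levi-Civita form is
\begin{equation}\label{conn}
\varpi=\big(H_v\,du,\ \ \omega+a\,du,\ \ \dot\theta+a\theta+s\,du\big),\qquad\text{where }\ \la s,\theta\ra=\dot A-dH+H_vA .
\end{equation}
Indeed, the $q$-component of $D\vartheta+\varpi\wedge\vartheta$ is zero, and its $E$- and $p$-components reduce to the two equations \eqref{screen}. The form $\varpi$ is $\g$-valued, by the choice of $H$ and because $\omega$ is $\h^\circ$-valued. Hence the holonomy algebra of $g$ is contained in $\g$.

Now linearize these formulas at the flat data. Take homogeneous $\delta\theta,\delta A,\delta H_0$ of degree $k+2$ and $\delta\omega,\delta a$ of degree $k+1$ such that
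$$d\,\delta\theta+\delta\omega\wedge dx=0,\qquad d\,\delta A=\la(\delta\dot\theta+\delta a\,dx)\wedge dx\ra .$$
Then $D\,\delta\vartheta+\delta\varpi\wedge Dy=0$, so $\rho=D\,\delta\varpi$ belongs to $\R^k(\g)$. Moreover,
\begin{equation}\label{lin}
\pr_\h\rho=d\,\delta\omega+du\wedge(\delta\dot\omega-d\,\delta a).
\end{equation}
We use three families of solutions. In each, the quantities not mentioned are zero.

(a) For $\sigma\in\A^k(\h^\circ)$, apply lemma 1 (I) to the coefficient of each power of $u$. This gives $\delta\theta,\delta\omega$ with $d\,\delta\omega=\sigma$ and $\la\delta\dot\theta\wedge dx\ra=0$.

(b) For $\delta a\in\B^k(\h)$, let $\delta A$ be the radial primitive of $\la\delta a\,dx\wedge dx\ra$.

(c) Take $\delta H_0\in\bigoplus_{j=2}^{k+2}u^{k+2-j}S^jV_\g^*$. Then $\pr_\h\rho=0$, and $\eta(\rho(q,X)q,Y)=\partial_X\partial_Y\delta H_0$ for $X,Y\in p^\perp$.

By \eqref{lin} and (c), the resulting linear map from the direct sum in theorem 3 to $\R^k(\g)$ is injective. We show that it is onto.

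Let $\rho\in\R^k(\g)$. The form $\pr_\h\rho$ is closed and annihilated by $\iota_p$, so it does not depend on $v$. By proposition 1, its restriction to $E\times E$ lies in $\A^k(\h^\circ)$. After subtracting an element (a), we have $\pr_\h\rho=du\wedge\pi$, where $\pi$ takes values in $\P(\h)$ and $d\pi=0$. Thus $\pi=-d\,\delta a$ with $\delta a\in\B^k(\h)$. After subtracting an element (b), we have $\pr_\h\rho=0$.

By pair symmetry, $\rho$ now vanishes on $p^\perp\times p^\perp$ and is determined by the symmetric form $T(X,Y)=\eta(\rho(q,X)q,Y)$ on $p^\perp$. Since $D\rho=0$, the expression $\partial_{X'}T(X,Y)$ is symmetric in $X',X,Y\in p^\perp$. So $T$ is the Hessian in $(v,x)$ of a unique polynomial all of whose terms have degree at least 2 in $(v,x)$. If $\rho(q,X)=(b,0,s)$, then $T(X,p)=-b$ and $T(X,Y)=\la s,Y\ra$ for $Y\in E$. As $\rho$ is $\g$-valued, $T$ vanishes on $p$ for types 2, 3, 4, and also on $E''$ for type 4. Therefore $\rho$ is an element (c). $\Box$

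\subsection{Proof of part (I) of theorem 5}

Let $M$ be simply connected, with holonomy algebra in $\g$. Fix a quaternionic factor, and drop the index $i$ from $Z_i,Q_i,\K_i$. It suffices to prove $Q(R,\nabla R)=0$ in every frame of the holonomy bundle. Then \eqref{Q} follows by differentiating along the standard horizontal vector fields.

Fix such a frame at a point $o$. The subspaces $\Real p\subset\K\subset p^\perp$ define parallel, hence integrable, distributions. Choose a function $u$ that is constant on the leaves of $p^\perp$ and whose gradient at $o$ is $p$. Denote its gradient by $p$ everywhere. The tensor $\nabla du$ is symmetric and divisible by $du$, so $\nabla_Xp=0$ for $X\perp p$.

The number $\lambda(R)$ is invariant under the connected group with Lie algebra $\{(b,B,s):B\in\h\}$. The map $R\mapsto Z(R)\bmod\K$ is equivariant under the stabilizer of $p$ in this group. Indeed, if $\lambda(R)\neq0$, then by \eqref{sp1} this class is the unique element of $V/\K$ that lies in the kernel of $\pr_{\sp_1}R$ and has scalar product $\lambda(R)$ with $p$. The general case follows by linearity.

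Thus $\lambda$ is a function near $o$, $Z$ is a section of $TM/\K$, and $\nabla_XZ=Z(\nabla_XR)$ for $X\perp p$. We apply the second Bianchi identity to $\pr_{\sp_1}R$ three times.

With one argument $Y\in\K$ it gives $\pr_{\sp_1}\nabla_YR=0$. Hence $Y\lambda=0$ and $\nabla_YZ=0$.

With three arguments in $E_i$ it gives $X\lambda=0$ for $X\in E_i$. Hence $\lambda=\lambda(u)$, and $\nabla_XZ=NX$ for $X\in E_i$, where $N=N_{\nabla R}$.

With the arguments $q$ and $X,Y\in E_i$ it gives
$$\dot\lambda\,\Phi_0(X,Y)+\Phi_0(NX,Y)+\Phi_0(X,NY)=0.$$
The stabilizer of the three K\"ahler forms in $\gl(E_i)$ is $\sp_m$. Hence $N-\kappa\in\sp_m$, where $\kappa=-\dot\lambda/2=\tr N/(4m)$.

Pass to the local leaf space of $\K$. The metric of the bundle $p^\perp/\K$ descends to a Riemannian metric $h$ on each level set of $u$. The induced connection is metric and torsion-free. So the curvature tensor $R^h$ of $h$ is the restriction of $\pr_{\h_i}R$ to $p^\perp$.

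The section $Z$ descends to a vector field with $Zu=\lambda(u)$, so its flow maps level sets to level sets. For a covariant tensor $t$ along the level sets,
$$L_Zt=\nabla_Zt+\sum t(\dots,N\,\cdot,\dots).$$
In particular $L_Zh=2\kappa h$. Since $\kappa$ depends only on $u$, the flow acts by homotheties between the level sets. Therefore $L_ZR^h=2\kappa R^h$ for the 4-linear form $R^h$. This is the equation $Q(R,\nabla R)=0$. $\Box$

{\bf Lemma 2.} {\it Let $k\geq1$. Suppose that two $k$-jets of type $\g$ with first term $R$ satisfy \eqref{Q} for $j=k-1$ and differ by $\rho\in\R^k(\g)$, where $\pr_{\sp_1}\rho=0$. Then $\sigma=\pr_{\h_i}\rho|_{E_i\times E_i}$ satisfies $\partial_{Z_i(R)}\sigma=0$.}

Proof. Subtract the two identities. Only the term $S=\emptyset$ involves $\nabla^kR$. In this term the difference has $N_T=0$. So all derivatives of order $k-1$ of $\partial_{Z_i(R)}\sigma$ vanish. $\Box$

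\subsection{Two involutive systems}

The next lemma is the constant coefficient case of Cartan's test. We include the proof because we need parts (II) and (III).

Let $I$ be a subspace of a finite direct sum of spaces $\Lambda^dE^*$, $d\geq1$, and put $I'=E^*\wedge I$. For a basis $e_1,\dots,e_n$ of $E$, let $F_j$ be the span of $e_1,\dots,e_j$. We write $\alpha|F_j$ for the restriction of the arguments of a form to $F_j$; the point at which the form is evaluated is not restricted. Put $c_j=\dim(I|F_j)$.

{\bf Lemma 3.} {\it We have $\dim I'\geq c_1+\dots+c_{n-1}$. If equality holds, then:}\\
(I) {\it every closed polynomial form with values in $I'$ is the differential of a polynomial form with values in $I$;}\\
(II) {\it $\partial_{e_1}$ is surjective on the space of closed polynomial forms with values in $I$;}\\
(III) {\it the homogeneous part of degree $k$ of that space has dimension $\sum_{j=1}^n(c_j-c_{j-1})\binom{j+k-1}{k}$.}

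Proof. Let $I_j\subset I$ and $I'_j\subset I'$ be the kernels of restriction to $F_j$. Choose complements $I_{j-1}=I_j\oplus C_j$. Then $C_1\oplus\dots\oplus C_j\simeq I|F_j$. Choose a projection $\pi_j$ of the forms on $F_j$ onto $I|F_j$, and put $\Pi_j\alpha=\pi_j((\iota_{e_{j+1}}\alpha)|F_j)$.

For $\beta\in I$ we have $dx^{j+1}\wedge\beta\in I'_j$ and $\Pi_j(dx^{j+1}\wedge\beta)=\beta|F_j$. So $\Pi_j$ maps $I'_j/I'_{j+1}$ onto $I|F_j$. Since $I'_1=I'$ and $I'_n=0$, the inequality follows. In the case of equality these maps are bijective. Then for $\alpha\in I'$ the restriction $\alpha|F_{j+1}$ is a linear function of $\alpha|F_j$ and $\Pi_j\alpha$.

(I) Let $\alpha$ be closed with values in $I'_j$, $j\geq1$. For $\beta$ with values in $C_1\oplus\dots\oplus C_j$, the equation $\Pi_jd\beta=\Pi_j\alpha$ expresses $\partial_{j+1}\beta$ through $\partial_1\beta,\dots,\partial_j\beta$ and $\alpha$. It has a unique polynomial solution vanishing for $x^{j+1}=0$.

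Put $\tilde\alpha=\alpha-d\beta$. As $\Pi_j\tilde\alpha=0$, the equation $d\tilde\alpha=0$ expresses $\partial_{j+1}(\tilde\alpha|F_j)$ linearly through $\partial_1(\tilde\alpha|F_j),\dots,\partial_j(\tilde\alpha|F_j)$. Also $\tilde\alpha|F_j=0$ for $x^{j+1}=0$. Hence $\tilde\alpha|F_j=0$ everywhere, and $\tilde\alpha$ takes values in $I'_{j+1}$. Induction on $j$ proves (I). By uniqueness, the primitive so obtained is independent of $x^1$ if $\alpha$ is.

(II) Let $\beta$ be closed with values in $I$, and put $\tilde\beta=\int\beta\,dx^1$. Then $d\tilde\beta$ is independent of $x^1$. Subtract from $\tilde\beta$ an $I$-valued primitive of $d\tilde\beta$ that is independent of $x^1$.

(III) The primitive constructed in (I) lies in the space $\mathcal N$ of forms whose $C_j$-component vanishes at the points of $F_j$, for each $j$. A closed $\beta\in\mathcal N$ is zero. Indeed, suppose that its first $j$ components vanish at the points of $F_j$. On $F_{j+1}$ they satisfy the homogeneous equation $\Pi_jd\beta=0$, so they vanish there too. Thus $\mathcal N$ is a graded complement to the closed forms, and the closed forms of degree $k$ are isomorphic to $\bigoplus_jS^kF_j^*\otimes C_j$. $\Box$

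Let $\f\subset\so(E)$ be $\sp_m$, $G_2$ or $\spin_7$ in its standard representation. Let $\Phi_0$ be, respectively, the triple of K\"ahler forms from section 2, the pair consisting of the associative 3-form and its Hodge dual, or the Cayley form. For an $E$-valued form $\beta$ put $\beta\cdot\Phi_0=\sum_i\beta^i\wedge\iota_{e_i}\Phi_0$. Define
$$I_\f=\f\subset\Lambda^2E^*,\qquad I_\Phi=(E^*\otimes E)\cdot\Phi_0 .$$
The space $I_\Phi$ is the tangent space to the $GL(E)$-orbit of $\Phi_0$. For $G_2$ and $\spin_7$, the count for $I_\Phi$ below is Bryant's \cite{B1}. The space $I_\f$ underlies the complexes studied in \cite{S,RC}.

{\bf Lemma 4.} {\it For each of $I_\f$ and $I_\Phi$, equality holds in lemma 3 for a suitable basis. For $\alpha\in E^*\otimes\so(E)$ we have $(\alpha\wedge dx)\cdot\Phi_0=0$ if and only if $\alpha\in E^*\otimes\f$.}

Proof. Every $E$-valued 2-form is $\alpha\wedge dx$ for a unique $\alpha\in E^*\otimes\so(E)$. So $I'_\Phi$ is a quotient of $E^*\otimes(\so(E)/\f)$. Both assertions about $\Phi_0$ will therefore follow from
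$$c_1+\dots+c_{n-1}\geq n\dim(\so(E)/\f).$$
Note that if $I|F_j$ contains all forms on $F_j$ of the relevant degrees, then the same is true for smaller $j$.

{\it Case $\spin_7$.} The restriction of $\Phi_0$ to $F_7$ has stabilizer $G_2$ in $\gl_7$, so its orbit is open. Hence $c_j(I_\Phi)=\binom j4$ for $j\leq7$. The sum is $56=8\cdot7$.

A non-zero decomposable bivector acts invertibly on spinors, so it does not lie in $\spin_7$. Thus $\f\to\Lambda^2F_7^*$ is injective, hence bijective. We get $\sum_{j\leq7}c_j(I_\f)=56=\dim\Lambda^3E^*$.

{\it Case $G_2$.} The restriction of $\Phi_0$ to $F_6$ has stabilizer $\su_3$ in $\gl_6$, so $c_6(I_\Phi)\geq28$. In a standard basis, the restriction to $F_5$ is $(dx^5\wedge w,\pm\frac12w^2)$, where $w$ is a symplectic form on $F_4$. Its stabilizer in $\gl_5$ is the 10-dimensional symplectic algebra of $w$, so its orbit is open. Hence $c_5=15$, $c_4=5$, $c_3=1$. The sum is at least $49=7\cdot7$.

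As above, $\f\to\Lambda^2F_6^*$ is injective. The non-zero elements of $\f^\perp$ are contractions of the associative form and have rank 6. So $\f\to\Lambda^2F_5^*$ is onto, and $\sum_{j\leq6}c_j(I_\f)=20+14=34$. The space $I'_\f$ is orthogonal to the associative form, so $\dim I'_\f\leq34$.

{\it Case $\sp_m$.} Lower bounds for the $c_j$ are Zariski open conditions on the basis, so we may use complex bases. Write $E\otimes\Co=U\oplus U$, where $(U,w)$ is symplectic of dimension $2m$. For $X=(X_0,X_1)$ and $\zeta\in\Co^2\setminus\{0\}$ put $X(\zeta)=\zeta_0X_0+\zeta_1X_1$. The K\"ahler forms span the same space as the coefficients of the quadratic polynomial $w(X(\zeta),Y(\zeta))$. The space $\f\otimes\Co$ consists of the forms $s(X_0,Y_1)-s(X_1,Y_0)$, $s\in S^2U^*$.

Take a basis $b_1,\dots,b_{2m}$ of $U$, and put $b_0=b_{2m+1}=0$. Let $F_{2m+1}$ be spanned by the vectors $(b_i,b_{i+1})$, $0\leq i\leq2m$. For every $\zeta$, the map $X\mapsto X(\zeta)$ sends $F_{2m+1}$ onto $U$.

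Let $j\geq2m+1$, and let $\beta:F_j\to U\oplus U$ satisfy $(\beta\cdot\Phi_0)|F_j=0$. This means
$$w((\beta X)(\zeta),Y(\zeta))+w(X(\zeta),(\beta Y)(\zeta))=0\qquad(X,Y\in F_j).$$
By surjectivity, $X(\zeta)=0$ implies $(\beta X)(\zeta)=0$. So $(\beta X)(\zeta)=B(\zeta)X(\zeta)$, with $B(\zeta)$ in the symplectic algebra of $w$. The map $B$ is holomorphic on $\Co P^1$, hence constant. Thus $c_j(I_\Phi)\geq4mj-m(2m+1)$. For $j=2m+1$ this number equals $3\binom j2$, so $c_j(I_\Phi)=3\binom j2$ for $j\leq2m+1$. Summing, we get
$$\sum_{j<4m}c_j(I_\Phi)\geq12m^2(2m-1)=4m\dim(\so_{4m}/\sp_m).$$

Suppose that the form defined by $s\in S^2U^*$ vanishes on $F_{2m+1}$. Then $s(b_i,b_{j+1})=s(b_{i+1},b_j)$ for $0\leq i,j\leq2m$. Since $b_0=b_{2m+1}=0$, this gives $s=0$. By dimensions, $\f\otimes\Co\to\Lambda^2F_{2m+1}^*$ is bijective. So $c_j(I_\f)=\binom{\min(j,2m+1)}2$, and the sum over $j<4m$ is $\frac43m(4m^2-1)$.

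Finally, the kernel of the complexified map $E^*\otimes\f\to I'_\f$ contains two copies of $S^3U^*$, because this $GL(U)$-module does not occur in $\Lambda^3(U^*\oplus U^*)$. Hence
$$\dim I'_\f\leq4m^2(2m+1)-2\tbinom{2m+2}3=\tfrac43m(4m^2-1).\qquad\Box$$

The group $Sp_m$ is transitive on the unit sphere. So for $\f=\sp_m$, lemma 3 (II) holds for the derivative along any non-zero vector.

\subsection{Deformations of screen data}

In this section we fix a factor and write $E,\h,\h^\circ$ for $E_i,\h_i,\h_i\cap\h^\circ$. Thus $\h^\circ$ is $\h$ or $[\h,\h]$.

A {\it deformation of order $k$} replaces screen data by other screen data in which $\theta$ and $A$ are changed by $O(k+2)$. Then $\omega$ and $a$ change by $O(k+1)$. We denote the terms of degree $k+1$ of these changes by $\delta\omega$ and $\delta a$. By lemma 1 (III), the $\h$-part of the curvature $k$-jet changes by \eqref{lin}.

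{\bf Lemma 5.} {\it Suppose that $\h$ is not quaternionic. There is a class of screen data, containing the flat data, within which every member has the following deformations of every order $k$:}\\
(A) {\it $d\,\delta\omega$ is any given $\sigma\in\A^k(\h^\circ)$;}\\
(B) {\it $\theta$ is unchanged, and $\delta a$ is any given element of $\B^k(\h)$.}

Denote by $\Phi(\theta)$ the form obtained from $\Phi_0$ by substituting $\theta$ for $dx$.

{\bf Lemma 6.} {\it Suppose that $\h=\sp_m\oplus\sp_1$ is quaternionic. There is a class of screen data, containing the flat data, with the following properties. For each member, the $\sp_1$-part of the curvature of $\omega+a\,du$ is $\lambda\Phi(\theta)+du\wedge\iota_\xi\Phi(\theta)$, with a function $\lambda(u)$ and a vector field $\xi(u,x)$ on $E$. Put $Z_0=\lambda(0)q-\xi(0)$. Within the class there are the following deformations of every order $k$.}\\
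(A$'$) {\it Let $\rho''=\delta\lambda\,\Phi_0+du\wedge\iota_{\delta\xi}\Phi_0$ be a $D$-closed form, homogeneous of degree $k$ in $(u,x)$, such that $Z_0+\delta\lambda(0)q-\delta\xi(0)\neq0$. Then the $\sp_1$-part of the curvature can be changed by $\rho''+O(k+1)$.}\\
(A$''$) {\it Let $Z_0\neq0$, $\sigma\in\A^k(\sp_m)$ and $\partial_{Z_0}\sigma=0$. Then one can have $d\,\delta\omega=\sigma$, with $\delta\omega$ and $\delta a$ both $\sp_m$-valued.}\\
(B$'$) {\it One can keep $\theta,\lambda,\xi$ unchanged and make $\delta a$ any given element of $\B^k(\sp_m)$.}\\
{\it Moreover, for each $\sigma\in\R(\sp_m)$ there is a member with $Z_0=0$ and $d\omega(0)=\sigma$ whose $\sp_1$-curvature is not identically zero.}

We prove the two lemmas together.

{\it Case 1: $\h=\so_m$, $m\geq3$.} Take all screen data; here $\theta$ and $A$ are arbitrary. Add to them the terms (a) or (b) of section 3.1.

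{\it Case 2: $\h=\un_m$ or $\su_m$.} Let $J$ be the complex structure. For a function $f(u,x)$, let $M_f$ be the complex linear part of its Hessian in $x$. Take
$$\theta=M_K^{1/2}dx,\qquad A=df\circ J,\qquad K=\tfrac12|x|^2+O(4),\qquad f=O(3).$$
If $\h^\circ=\su_m$, require $\det M_K=1$. If $\h=\su_m$, require also $\tr(M_K^{-1}M_f)=0$.

The metric $\la\theta,\theta\ra$ is K\"ahler, $\dot\theta\theta^{-1}$ is complex linear, and $dA$ has type $(1,1)$. So $\omega$ and $a$ are $\un_m$-valued. The first requirement makes the complex traces of $\omega$ and $\dot\theta\theta^{-1}$ zero. The second makes $dA$ primitive. Hence these are screen data.

Let $\sigma\in\A^k(\h^\circ)$. By the Bianchi identities, in complex coordinates the $x$-derivatives of $\sigma_{a\bar bc\bar d}$ are symmetric in all holomorphic indices and in all antiholomorphic indices. So $\sigma_{a\bar bc\bar d}$ is a fixed multiple of $\partial_a\partial_{\bar b}\partial_c\partial_{\bar d}\,\delta K$, where $\delta K$ is real, has degree $k+4$, and has only terms of bidegree at least $(2,2)$. In other words, $\sigma$ is the linearized curvature of $\delta K$. If $\sigma$ is $\su_m$-valued, then $\Delta\delta K$ is pluriharmonic and has only terms of bidegree at least $(1,1)$, so it is zero. For (A) we add $\delta K$ to $K$.

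Let $\delta a\in\B^k(\h)$. By the $\partial\bar\partial$-lemma, $\la\delta a\,dx\wedge dx\ra=d(d\,\delta f\circ J)$ with $\delta f$ of degree $k+3$. It is harmonic in $x$ if $\h=\su_m$. For (B) we add $\delta f$ to $f$.

In both cases the requirements, when imposed, are violated only by $O(k+3)$. The Laplacian in $x$ is surjective on homogeneous polynomials. So theorem 2 restores the requirements by changes $O(k+5)$, first of $K$ (only for (A)) and then of $f$.

{\it Case 3: $\h$ is symmetric.} Then $[\h,\h]\neq0$. We have $\R^j(\h)=0$ for $j\geq1$. Indeed, if $\alpha\wedge R_0=0$ for a covector $\alpha\neq0$, then all elements of $\h$ are divisible by $\alpha$, and a subalgebra with this property has dimension at most one.

Let $a\in\P^j(\h)$, $j\geq1$. By proposition 1, $da=R_0(dx,w)$ for a polynomial vector field $w$. Let $B$ be the derivative of $w$ at a point, with symmetric and skew parts $B_+$ and $B_-$. The equation $dda=0$ reads $R_0(BX,Y)+R_0(X,BY)=0$. By pair symmetry,
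$$CB+B^tC=0\qquad\text{for all }C\in\h .$$
For an orthonormal basis $C_\alpha$ of $\h$, the operator $\sum C_\alpha^2$ is a scalar $-c$. Hence $\sum C_\alpha BC_\alpha=cB^t$. The skew part of this equation gives $\sum[C_\alpha,[C_\alpha,B_-]]=0$, so $B_-$ commutes with $\h$. Then $B_+$ anticommutes with $\h$. It therefore both commutes and anticommutes with $[\h,\h]$, and $B_+=0$ because $[\h,\h]E=E$.

By the Bianchi identity, $\sum_iR_0(e_i,Be_i)$, taken over an orthonormal basis, is a non-zero multiple of $\mathrm{Ric}\circ B$. So $B$ lies in the center $\z(\h)$. Thus $w$ is a Killing field of $E$, of the form $e+Jx$ with $J\in\z(\h)$. We obtain
\begin{equation}\label{Psym}
\P^1(\h)=\{R_0(x,e):e\in E\},\quad\P^2(\h)=\{\tfrac12R_0(x,Jx):J\in\z(\h)\},\quad\P^j(\h)=0\ \ (j\geq3).
\end{equation}

Take polynomials $\lambda(u)\in\Real$ and $z(u)=e(u)+J(u)\in E\oplus\z(\h)$. If $\h^\circ\neq\h$, then $\R(\h^\circ)=0$, and we require $\lambda=0$. In the Lie algebra $\h\oplus E$ with $[X,Y]=-\lambda R_0(X,Y)$, put
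$$\theta+\omega=\frac{1-\exp(-\ad x)}{\ad x}\,dx,\qquad w=\exp(-\ad x)z,\qquad a=\lambda^{-1}\pr_\h(w-z).$$
These are entire series in $\lambda$ and $x$. The Maurer--Cartan equation gives $d\theta+\omega\wedge\theta=0$, and the curvature of $\omega$ is $\lambda R_0$.

The matrix of $\theta$ is a power series in $\lambda$ times the symmetric operator $R_0(x,\cdot)x$. Hence $\la\dot\theta\wedge\theta\ra=0$. From $dw+[\theta+\omega,w]=0$ we get $da+[\omega,a]=R_0(\theta,\pr_Ew)$. So $\la a\theta\wedge\theta\ra$ is closed, and we take $A$ to be its radial primitive. This defines the class.

Adding a multiple of $u^k$ to $\lambda$ gives (A). Adding $u^ke+u^{k-1}J$ to $z$, with $J=0$ if $k=0$, gives $\delta a=u^kR_0(x,e)+\frac12u^{k-1}R_0(x,Jx)$. By \eqref{Psym}, this is (B).

{\it Case 4: $\h=\sp_m$, $G_2$, $\spin_7$ or $\sp_m\oplus\sp_1$.} In the quaternionic case put $\f=\sp_m$. Given polynomials $\lambda(u)$ and $\xi(u,x)$, consider the system
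\begin{align}
d\nu+\lambda\,\nu\wedge\nu&=\Phi(\theta),\label{q1}\\
\partial_u(\lambda\nu)-\nabla a''&=\iota_\xi\Phi(\theta),\qquad\text{where }\nabla=d+\lambda[\nu,\cdot\,].\label{q2}
\end{align}
The unknowns are $\theta$, an $\sp_1$-valued 1-form $\nu$ in $dx$, and an $\sp_1$-valued function $a''$. In the other three cases put $\f=\h$ and $\lambda=\xi=a''=0$. Then \eqref{q2} is void, and \eqref{q1} says that $\nu$ is a primitive of $\Phi(\theta)$. We always require
\begin{equation}\label{norm}
\theta=dx+O(2),\qquad\nu=\nu_0+O(3),\qquad a''=O(1),
\end{equation}
where $\nu_0$ is the radial primitive of $\Phi_0$.

The left side of \eqref{q1} is annihilated by $\nabla$ identically. In the coframe $\theta$ we have
\begin{equation}\label{tors}
\nabla\Phi(\theta)=(d\theta+\lambda\nu\wedge\theta)\cdot\Phi_0 .
\end{equation}
So \eqref{q1} and lemma 4 imply $d\theta+\omega\wedge\theta=0$, where $\omega=\omega'+\lambda\nu$ and $\omega'$ is $\f$-valued. (For $\sp_m$ this is Hitchin's lemma \cite{H}.) Our class consists of the screen data that come from solutions of \eqref{q1}--\eqref{norm} and have $a=a'+a''$ with $a'$ $\f$-valued. Their $\sp_1$-curvature is as stated in lemma 6.

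We check the hypothesis of theorem 2 in three steps. We use the following observation: if a form takes values in a fixed subspace when written in the coframe $\theta$, then so does its lowest Taylor term when written in $dx$. Lemma 3 is applied to the coefficient of each power of $u$. A subscript $l$ denotes the homogeneous part of degree $l$.

{\it Step 1: the equation for $A$ and $a'$.} Let \eqref{q1} and \eqref{q2} hold, and suppose that
$$\varepsilon=\la(\dot\theta+a\theta)\wedge\theta\ra-dA=O(l).$$
Then $d\varepsilon=-\la\pi\wedge\theta\wedge\theta\ra$, where $\pi=\dot\omega-da-[\omega,a]$. In the quaternionic case, subtract $R_0(\theta(\xi),\theta)$ from $\pi$. This does not change the 3-form, since $R_0(\theta(\xi),\cdot)\in\P(\h)$. By \eqref{q2}, it makes $\pi$ $\f$-valued.

Hence $d\varepsilon_l$ takes values in $I'_\f$. By lemma 3 (I), $\varepsilon_l$ is the sum of an $I_\f$-valued form and an exact form. So it can be removed by changing $a'$ in degree $l$ and $A$ in degree $l+1$. Theorem 2 now gives:

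$(*)$ {\it If the second equation \eqref{screen} holds up to $O(l)$, $l\geq1$, then it can be solved exactly by changing $A$ by $O(l+1)$ and $a'$ by $O(l)$.}

{\it Step 2: equation \eqref{q1}.} Let $\tau$ and $\gamma$ be the differences between the left and right sides of \eqref{q1} and \eqref{q2}. Suppose that both are $O(l)$, $l\geq2$. Since $\nabla\tau=-\nabla\Phi(\theta)$, formula \eqref{tors} shows that $d\tau_l$ takes values in $I'_\Phi$. By lemma 3 (I),
$$\tau_l=\beta\cdot\Phi_0-d\Gamma,$$
with $\beta$ of degree $l$ and $\Gamma$ of degree $l+1$. Add $\beta$ to $\theta$ and $\Gamma$ to $\nu$. Then $\tau=O(l+1)$, and still $\gamma=O(l)$.

{\it Step 3: equation \eqref{q2}, assuming $Z_0\neq0$.} Write $\Phi=\Phi(\theta)$. Now $\tau=O(l+1)$ and $\nabla\Phi=O(l)$. Using Cartan's formula for the Lie derivative, we get
$$\nabla\gamma=\dot\lambda\,\Phi+\lambda\dot\Phi-L_\xi\Phi+\lambda[a''-\nu(\xi),\Phi]+O(l).$$
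Each of the four terms is tangent to the $GL(E)$-orbit of $\Phi$. So $d\gamma_l$ is a closed form with values in $I_\Phi$.

The operator $\partial_{Z_0}=\lambda(0)\partial_u-\partial_{\xi(0)}$ is surjective on the $d$-closed $I_\Phi$-valued forms that are polynomial in $(u,x)$. If $\lambda(0)\neq0$, integrate along $Z_0$ from the hyperplane $u=0$. If $\lambda(0)=0$, use lemma 3 (II). Hence there are $\beta$ of degree $l$ and $\Gamma$ of degree $l+1$ with
$$d\Gamma=\beta\cdot\Phi_0,\qquad d(\gamma_l+\partial_{Z_0}\Gamma)=0.$$
Add $\beta$ to $\theta$, $\Gamma$ to $\nu$, and a polynomial $\mu$ of degree $l+1$ to $a''$. Then $\tau$ remains $O(l+1)$, and $\gamma_l$ changes by
\begin{equation}\label{change}
\lambda(0)\dot\Gamma-d\mu-\iota_{\xi(0)}d\Gamma=\partial_{Z_0}\Gamma-d(\mu-\iota_{\xi(0)}\Gamma).
\end{equation}
A suitable $\mu$ makes $\gamma=O(l+1)$. Steps 2 and 3 and theorem 2 give:

$(**)$ {\it Suppose that $\h$ is not quaternionic, or that $Z_0\neq0$. If \eqref{norm} holds, and \eqref{q1}, \eqref{q2} hold up to $O(l)$, $l\geq2$, then they can be solved exactly by changing $\theta$ by $O(l)$ and $\nu,a''$ by $O(l+1)$.}

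It remains to produce the deformations.

{\it Deformations} (B) {\it and} (B$'$). Add $\delta a$ to $a'$, and add the form $\delta A$ from (b) of section 3.1 to $A$. Then apply $(*)$ with $l=k+2$.

{\it Deformation} (A$'$). The condition $D\rho''=0$ means that $\delta\lambda$ depends only on $u$ and that $\delta\dot\lambda\,\nu_0-\iota_{\delta\xi}\Phi_0$ is $d$-closed. Write this form as $d\mu$, with $\mu$ of degree $k+1$. Add $\delta\lambda,\delta\xi,\mu$ to $\lambda,\xi,a''$. By \eqref{norm}, both $\tau$ and $\gamma$ are then $O(k+2)$. Apply $(**)$ with $l=k+2$, and then $(*)$ with $l=k+1$.

{\it Deformations} (A) {\it and} (A$''$). Take $\delta\theta,\delta\omega$ from (a) of section 3.1. The form $\delta\theta\cdot\Phi_0$ is closed, because $\delta\omega$ is $\f$-valued. Write it as $d\Gamma$, with $\Gamma$ of degree $k+3$. Adding $\delta\theta$ to $\theta$ and $\Gamma$ to $\nu$ gives $\tau=O(k+3)$.

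In the quaternionic case we must also remove $\gamma_{k+2}$. By \eqref{change}, it equals $\partial_{Z_0}\Gamma$ up to an exact form. Since $\partial_{Z_0}\sigma=0$, we have $\partial_{Z_0}\delta\omega=-db$ with $b$ $\sp_m$-valued. Then $\partial_{Z_0}\delta\theta-b\,dx$ is closed, so it equals $d\chi$ for a vector field $\chi$ of degree $k+2$. Hence
$$d\,\partial_{Z_0}\Gamma=d\chi\cdot\Phi_0=d\,\iota_\chi\Phi_0 .$$
Adding $\chi$ to $\xi$, and a suitable polynomial of degree $k+3$ to $a''$, makes $\gamma=O(k+3)$.

In all cases we finish by applying $(**)$ with $l=k+3$, and then $(*)$ with $l=k+1$.

{\it The last assertion of lemma 6.} Start from the flat data. Apply (A$'$) with $k=0$, $\delta\lambda=0$ and a constant $\delta\xi\neq0$. Then apply (A$''$) with $k=0$, where the condition on $\partial_{Z_0}$ is void, to obtain $d\omega(0)=\sigma$. Since $\lambda\equiv0$, equation \eqref{q2} reads $-da''=\iota_\xi\Phi(\theta)$. It remains true when $\xi$ and $a''$ are multiplied by $u$. After this multiplication $Z_0=0$, while $u\xi\not\equiv0$. Find new $A$ and $a'$ from $(*)$ with $l=1$, starting from zero. $\Box$

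\subsection{Proof of theorem 4 and of part (II) of theorem 5}

We use the metrics \eqref{metric} whose screen data are sums of data on the spaces $E_i$, taken from the classes of lemmas 5 and 6, and of the flat data on $E_0$. Let $\J$ be a $k$-jet for which one of the theorems asserts existence.

{\it Realization of the jet.} Start from the flat metric. Let $0\leq l\leq k$, and suppose that our metric has the prescribed terms of order less than $l$. By lemma 1 (II), the prescribed $l$-jet differs from that of the metric by some $\rho\in\R^l(\g)$. We remove $\rho$ by deformations of order $l$. After each of them, $\rho$ denotes the remaining difference, which again lies in $\R^l(\g)$.

The form $\pr_{\h_i}\rho$ is closed and annihilated by $\K_i$. So it depends only on $u$ and the coordinates of $E_i$. It is affected only by the data on $E_i$, and we can treat the factors one at a time.

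Suppose that $\h_i$ is not quaternionic. Deformation (A) removes the restriction of $\pr_{\h_i}\rho$ to $E_i\times E_i$. As in section 3.1, what is left is $-du\wedge d\,\delta a$ with $\delta a\in\B^l(\h_i)$. It is removed by (B).

Suppose that $\h_i$ is quaternionic and $Z_i(R)\neq0$. By \eqref{sp1}, deformation (A$'$) removes $\pr_{\sp_1}\rho$, and after it $Z_0=Z_i(R)$. The restriction $\sigma$ of $\pr_{\h_i}\rho$ to $E_i\times E_i$ then lies in $\A^l(\sp_m)$. We have $\partial_{Z_0}\sigma=0$. This is trivial for $l=0$. For $l\geq1$ it follows from lemma 2, because $\J$ satisfies \eqref{Q} by hypothesis and our metric satisfies it by theorem 5 (I). So (A$''$) removes $\sigma$, and (B$'$) removes the rest.

Suppose that $\h_i$ is quaternionic and $Z_i(R)=0$. This occurs only in theorem 4 (I), where $k=0$. Use the last assertion of lemma 6, and then (B$'$).

Now $\pr_\h\rho=0$. By section 3.1, $\rho$ is an element (c), and it is removed by adding $\delta H_0$ to $H_0$. By induction on $l$, we obtain an analytic metric with jet $\J$ and with holonomy algebra in $\g$. For each quaternionic factor, its $\sp_1$-curvature is not identically zero.

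{\it Enlarging the holonomy algebra.} Let $\h^\flat$ be obtained from $\h$ by omitting the summands $\sp_1$ of the quaternionic factors. Let $\g^\flat$ be its preimage in $\g$. For $l>k$, consider the changes of the $l$-jet produced by (B), (B$'$) and (c).

Their values span a subspace containing $\g^\flat$. Indeed, the polynomials $\delta H_0\in u^lS^2V_\g^*$ give the kernel of $\pr_\h$ in $\g$. The elements $\delta a=u^lP(x)$, with $P$ a weak curvature tensor of a factor of $\h^\flat$, give values whose projections span $\h^\flat$.

Let $\g_l$ be the span of the values of $R,\dots,\nabla^lR$ at the origin. If $\g_{l-1}$ does not contain $\g^\flat$, then one of these changes has a value outside $\g_{l-1}$. So either the present metric or the deformed one has $\g_l\neq\g_{l-1}$. After finitely many steps $\g_l\supset\g^\flat$. These steps change neither the $k$-jet nor the $\sp_1$-curvatures.

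Finally, let $\h_i$ be quaternionic. At a point where $Z_i\neq0$, take a frame of the holonomy bundle. By \eqref{sp1} and proposition 1, the images in $\g/\g^\flat$ of the operators $R(X,Y)$, $X\in E_i$, $Y\in V$, span the corresponding summand $\sp_1$. Hence the holonomy algebra is $\g$. This proves all the existence statements.

{\it Jets that are not realized.} Let $\h_i$ be quaternionic and $k\geq1$. Extend $R_0\in\R(\h_i)$ by zero to $R\in\R(\g)$. Then $Z_i(R)=q$. Realize $R$ by a metric as above, and let $\J$ be the curvature $k$-jet of this metric.

Choose a non-zero $\sigma_0\in\R(\sp_m)$. Let $\rho\in\R^k(\g)$ be the element (a) defined by $\sigma=u^k\sigma_0$. Adding the corresponding $\delta\theta$ to the coframe, we obtain by lemma 1 (III) a curvature $k$-jet $\J'$ of type $\g$ that differs from $\J$ by $\rho$. We have $\pr_{\sp_1}\rho=0$ and $\partial_q\sigma=ku^{k-1}\sigma_0\neq0$. By lemma 2, $\J'$ violates \eqref{Q} for $j=k-1$. By theorem 5 (I), it is not realized with holonomy in $\g$. $\Box$

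\subsection{Proof of corollary 1}

By theorem 4, the given $(k-1)$-jet is realized with holonomy $\g$, so it has an extension of type $\g$. By lemma 1, its extensions of type $\g$ form an affine space modelled on $\R^k(\g)$. All of them are realized with holonomy $\g$, again by theorem 4. $\Box$

\section{Examples}

We first list the dimensions of the spaces $\P^k$ that occur in theorem 3. For a Berger algebra, $\P^k(\h)=\bigoplus_i\P^k(\h_i)$ for $k\geq1$, because this holds for $k=1$ by \cite{G1}. Put
$$z_k(d)=\sum_{j=1}^d(j-1)\binom{j+k-1}k=(k+1)\binom{d+k}{k+2},$$
and let $\delta_{kj}$ be the Kronecker symbol.

\medskip
{\bf Table 1.} The spaces $\P^k(\h)$, $k\geq1$, for irreducible holonomy algebras $\h\subset\so_n$
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}\hline
$\h$ & $\dim\P^k(\h)$\\ \hline
$\so_n$ & $z_k(n)$\\ \hline
$\un_m$ & $\binom{2m+k+1}{k+2}-2\binom{m+k+1}{k+2}$\\ \hline
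$\su_m$ & $\dim\P^k(\un_m)-\binom{2m+k-1}{k}$\\ \hline
$\sp_m$ & $z_k(2m+1)$\\ \hline
$\sp_m\oplus\sp_1$, $m\geq2$ & $z_k(2m+1)+4m\,\delta_{k1}+m(2m+1)\,\delta_{k2}$\\ \hline
$G_2$ & $z_k(6)-\binom{k+5}k$\\ \hline
$\spin_7$ & $z_k(7)$\\ \hline
symmetric & $n\,\delta_{k1}+\dim\z(\h)\,\delta_{k2}$\\ \hline
\end{tabular}
\end{center}

The rows $\so_n$, $\sp_m$, $G_2$ and $\spin_7$ follow from lemma 3 (III). For $\so_n$ we have $c_j=\binom j2$, and for the other three algebras the numbers $c_j(I_\f)$ were found in lemma 4. For $\un_m$ and $\su_m$ we count the polynomials, resp. the harmonic polynomials, of degree $k+2$ modulo the pluriharmonic ones. The last row is \eqref{Psym}.

For $\sp_m\oplus\sp_1$, the $\sp_1$-part $a''$ of an element of $\P^k(\h)$ satisfies $da''=-\iota_\xi\Phi_0$ for a vector field $\xi$. So $\xi$ preserves $\Phi_0$, i.e. it is affine with linear part in $\sp_m$. Every such $\xi$ occurs, by step 1 of section 3.4 with $\theta=dx$.

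Next we discuss the hypothesis $Z_i(R)\neq0$ in theorem 5 (II). For an analytic metric with holonomy algebra $\g$ it holds on a dense open set. Otherwise the $\sp_1$-curvature would vanish identically, and the holonomy algebra would be smaller than $\g$.

The hypothesis cannot be dropped. Let $\h_i$ be quaternionic. The space $\R^1(\sp_m)$ is non-zero, since there are non-flat hyper-K\"ahler metrics and none of them is locally symmetric. Take a non-zero $\sigma_1\in\R^1(\sp_m)$, and let $T\in\R^1(\g)$ be the element (a) defined by $uR_0+\sigma_1$. The 1-jet $(R,\nabla R)=(0,T)$ satisfies \eqref{Q} for $j=0$.

By \eqref{lin}, $\pr_{\sp_1}T=u\Phi_0+\frac12du\wedge\iota_x\Phi_0$. So $N_T=-\frac12\,\mathrm{id}$, and $Z_i(T_X)=-\frac12X$ for $X\in E_i$. If this jet were realized with holonomy in $\g$, then \eqref{Q} for $j=1$ would give
$$0=Q_i(T_X,T)=\left(-\tfrac12-2+1\right)\partial_X\sigma_1\qquad\text{for all }X\in E_i,$$
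which contradicts $\sigma_1\neq0$.

\begin{thebibliography}{99}

\bibitem{A} D.\,V.~Alekseevsky, Riemannian spaces with exceptional holonomy groups, Funct. Anal. Appl. 2 (1968), 97--105.

\bibitem{AG} D.\,V.~Alekseevsky, A.\,S.~Galaev, Two-symmetric Lorentzian manifolds, J. Geom. Phys. 61 (2011), 2331--2340.

\bibitem{AGK} B.~Ammann, J.~Gl\"ockle, K.~Kr\"oncke, On pp-waves with lightlike parallel spinors, arXiv:2602.14821.

\bibitem{BI} L.~B\'erard Bergery, A.~Ikemakhen, On the holonomy of Lorentzian manifolds, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{Bo} C.~Boubel, On the holonomy of Lorentzian metrics, Ann. Fac. Sci. Toulouse 16 (2007), 427--475.

\bibitem{B1} R.\,L.~Bryant, Metrics with exceptional holonomy, Ann. of Math. 126 (1987), 525--576.

\bibitem{B2} R.\,L.~Bryant, Notes on exterior differential systems, arXiv:1405.3116.

\bibitem{B3} R.\,L.~Bryant, Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor, S\'emin. Congr. 4, Soc. Math. France (2000), 53--94.

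\bibitem{G1} A.\,S.~Galaev, The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds, Differential Geom. Appl. 22 (2005), 1--18; arXiv:math/0304407.

\bibitem{G2} A.\,S.~Galaev, Metrics that realize all Lorentzian holonomy algebras, Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.

\bibitem{G3} A.\,S.~Galaev, One component of the curvature tensor of a Lorentzian manifold, J. Geom. Phys. 60 (2010), 962--971.

\bibitem{H} N.\,J.~Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{KB} O.~Kowalski, M.~Belger, Riemannian metrics with the prescribed curvature tensor and all its covariant derivatives at one point, Math. Nachr. 168 (1994), 209--225.

\bibitem{L} T.~Leistner, On the classification of Lorentzian holonomy groups, J. Differential Geom. 76 (2007), 423--484.

\bibitem{LL} T.~Leistner, A.~Lischewski, Hyperbolic evolution equations, Lorentzian holonomy, and Riemannian generalised Killing spinors, J. Geom. Anal. 29 (2019), 33--82.

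\bibitem{M} B.~Malgrange, \'Equations de Lie. II, J. Differential Geom. 7 (1972), 117--141. The appendix ``Sur le th\'eor\`eme de Cartan--K\"ahler'' is also in Cours de l'Institut Fourier 8 (1971--1972), 52--58.

\bibitem{RC} R.~Reyes Carri\'on, A generalization of the notion of instanton, Differential Geom. Appl. 8 (1998), 1--20.

\bibitem{S} S.\,M.~Salamon, Differential geometry of quaternionic manifolds, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 31--55.

\end{thebibliography}

\end{document}
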